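\documentclass[11pt]{article}

\usepackage[a4paper,textwidth=15cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and nonexistence under noncompactness conditions without uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real Banach space and $\alpha$ the Kuratowski measure of
noncompactness. The classical existence theorems of Goebel and Rzymowski, of
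Martin, and of Li for
\[
 u'(t)=f(t,u(t)),\qquad u(0)=u_0,
\]
combine a compactness or dissipativity condition at each fixed time with
uniform continuity. We decide whether continuity suffices. In uniformly
smooth spaces it does, in all three cases. There we allow Carath\'eodory
forcing, time-dependent constraints, and an $m$-accretive term with
equicontinuous semigroup. The proof combines Bothe's two-level approximation
with a Fatou-type lemma for pairs of indices. In general Banach spaces all
three answers are negative. The condition
$\alpha(f(t,B))\leq\kappa\alpha(B)/t$ guarantees existence for continuous $f$
exactly when $\kappa\leq1/2$, so the factor $2$ in the theorem of M\"onch and
von Harten is optimal. Li's theorem holds for continuous maps in $\ell^2(E)$
if and only if $E$ is uniformly smooth. Martin's theorem fails for a
continuous dissipative map plus a map of finite rank on a closed subspace, for
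uniformly convex norms arbitrarily close to a Hilbert norm.

\smallskip\noindent
\textbf{Mathematics Subject Classification (2020).} Primary 34G20; Secondary
34A12, 46B20, 47H08, 47J35
\end{abstract}

\section{Introduction}\label{s:intro}
Let $X$ be a real Banach space, $J=[0,a]$, and $D\subset X$ a closed set. Let
$f:J\times D\to X$ be bounded, continuous, and subtangential to $D$. If
$\dim X=\infty$, the problem
\begin{equation}\label{ivp}
 u'(t)=f(t,u(t)),\qquad u(0)=u_0\in D
\end{equation}
may have no local solution \cite{Dieu,God}. Three classical theorems restore
existence by a condition on the maps $f(t,\cdot)$. To state these conditions,
let $\alpha$ be the Kuratowski measure of noncompactness, let $B$ range over
the bounded subsets of $D$, and let $\omega$ be a comparison function of the
kind used in uniqueness theorems. Goebel and Rzymowski \cite{GR} assume
\begin{equation}\label{GR}
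 \alpha(f(t,B))\leq\omega(t,\alpha(B)).
\end{equation}
Martin \cite{Ma73,Ma76} assumes, with $[\cdot,\cdot]_-$ the left derivative of
the norm,
\begin{equation}\label{Ma}
 f=g+k,\qquad [x-y,g(t,x)-g(t,y)]_-\leq\ell\|x-y\|,\qquad k\text{ compact}.
\end{equation}
Li \cite{Li} works with a one-sided condition of the form
\begin{equation}\label{Li}
 \alpha(B)-\alpha(\{x-hf(t,x):x\in B\})\leq h\,\omega(t,\alpha(B))
 \qquad\text{for all }h>0,
\end{equation}
which contains the other two. Each of the three theorems has a uniform
continuity hypothesis. The question whether it can be dropped goes back to the
1970s; see \cite{De77,LL,SchSurvey} for accounts of this theory. Partial
answers are recalled below. To our knowledge, the question has remained open
for \eqref{GR} with a general Kamke function, for \eqref{Ma} on closed sets,
and for \eqref{Li}.

We show that the answer is governed by the geometry of the norm. If $X$ is
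uniformly smooth, then \eqref{Li} gives existence without uniform continuity
(Theorem~\ref{existence}). This holds for the more general problem
\begin{equation}\label{evol}
 u'(t)+Au(t)\ni f(t,u(t)),\qquad u(t)\in K(t),\qquad u(0)=u_0,
\end{equation}
where $A$ is $m$-accretive with equicontinuous semigroup and $f$ is only
measurable in time. For \eqref{GR} and $A=0$, it is enough that $X$ be
superreflexive.

The idea behind this result is taken from Bothe \cite{Bo26}. His approximate
solutions carry two kinds of points in the constraint sets. Nodes at slightly
earlier times force a limit to satisfy the constraint, while selectors at the
current time produce the forcing. Thanks to the selectors, a hypothesis on
$f(t,\cdot)$ can be applied to a whole sequence of approximations at one time
$t$, with no modulus of continuity of $f$. Condition \eqref{Li} then yields
information along a subsequence which depends on $t$, and such information
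cannot be integrated directly. Lemma~\ref{pairs} overcomes this by replacing
functionals with two indices by functionals with one index.

Without assumptions on $X$, none of the three theorems survives.
\begin{itemize}
\item For each $\kappa>1/2$, condition \eqref{GR} with
$\omega(t,r)=\kappa r/t$ fails to give existence in $c_0$
(Theorem~\ref{ex-GR}). These are Kamke functions for $\kappa\leq1$.
\item If $E$ is any Banach space that is not uniformly smooth, then \eqref{Li}
with $\omega=0$ fails to give existence in $\ell^2(E)$ (Theorem~\ref{ex-Li}).
\item Condition \eqref{Ma} fails to give existence even if the equation is
autonomous, $D$ is a subspace of finite codimension, $k$ has finite rank, and
the norm is uniformly convex and as close to a Hilbert norm as we please
(Theorem~\ref{ex-Ma}).
\end{itemize}
In the first two examples $D=X$. All three come from a single construction,
given in Section~\ref{s:descent}, and do not depend on \cite{Bo26}.

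\medskip
\noindent
\textit{Measures of noncompactness.}
Conditions of type \eqref{GR} originate with Ambrosetti \cite{Amb}. Szufla
\cite{Szu} avoided uniform continuity by estimating $\alpha(f(J\times B))$,
which is a stronger requirement. For the fixed-time condition and continuous
$f$, M\"onch and von Harten \cite{MvH} obtained existence when $2\omega$ is a
Kamke function. The factor comes from an estimate for $\alpha$ of a set of
integrals, which was analysed by Heinz \cite{Heinz} and is sharp. This leaves
open whether the existence theorem itself needs the factor, and
Theorem~\ref{ex-GR} shows that it does. For \eqref{evol} in uniformly smooth
spaces with an equicontinuous semigroup, existence under a two-sided linear
estimate was proved in \cite{Bo98} and, with moving constraints, in
\cite[Theorem~8.5]{Bo26}. The latter result is contained in
Theorem~\ref{existence}.

\medskip
\noindent
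\textit{Dissipative plus compact maps.}
When $g$ and $k$ are defined on the whole space, uniform continuity was
removed from \eqref{Ma} in work of Volkmann \cite{Vo80} and Schechter
\cite{Sch81}. Schmidt \cite{Schmidt} allowed $k$ to be Lipschitz with respect
to $\alpha$ and also considered a related one-sided compactness condition. The
underlying device is to solve $u'=g(t,u)+w(t)$ for prescribed $w$. It is not
available on a closed set to which only the sum $g+k$ is subtangential. For
results on closed sets under further hypotheses, see Emmanuele \cite{Em} and
the references there. By Theorem~\ref{ex-Ma}, the whole-space theorem does not
even extend to subspaces of finite codimension.

\section{Preliminaries}\label{s:prel}
General references for this section are \cite{Barbu,De77,Ma76}.

\subsection{Banach-space notation}
For $x,y\in X$ put $[x,y]_\pm:=\lim_{h\to0\pm}(\|x+hy\|-\|x\|)/h$. Then
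\[
 [x,y]_-\leq[x,y]_+\leq\|y\|,\qquad
 \|x-hy\|\geq\|x\|-h[x,y]_-\quad\text{for }h>0.
\]
A map $g$ is \emph{dissipative} if $[x-y,g(x)-g(y)]_-\leq0$ on its domain.

The space $X$ is \emph{uniformly smooth} if and only if $X^*$ is uniformly
convex. Each $x\neq0$ then has a unique norming functional $\mathcal F(x)$ of
norm one, and $[x,y]_\pm=\mathcal F(x)(y)$. For every $\delta>0$ the map
$\mathcal F$ is uniformly continuous on $\{\|x\|\geq\delta\}$, and
\begin{equation}\label{smooth}
 \|x-hy\|=\|x\|-h\mathcal F(x)(y)+o(h)\qquad(h\downarrow0)
\end{equation}
uniformly for $\|x\|\geq\delta$ and bounded $y$. A space is
\emph{superreflexive} if and only if it has an equivalent uniformly smooth
norm \cite{Enflo}. If $E$ is uniformly convex, so is $\ell^2(E)$ \cite{Day}.
By duality the same holds for uniform smoothness.

For bounded $B\subset X$, the number $\alpha(B)$ is the infimum of all $d>0$
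such that finitely many sets of diameter at most $d$ cover $B$. It is
subadditive and unchanged on passing to the convex hull. Writing
$B_h:=\{x-hf(t,x):x\in B\}$, we have $B\subset B_h+hf(t,B)$, so \eqref{GR}
implies \eqref{Li}. Under \eqref{Ma}, the map $I-hg(t,\cdot)$ multiplies
distances by at least $1-h\ell$, and $k$ does not affect $\alpha$. Hence
\eqref{Li} holds with $\omega(t,r)=\ell r$, where we take $\ell\geq0$.

The symbol $\lim_{n<m}$ denotes the limit as $n\to\infty$, uniformly in $m>n$,
and $\liminf_{n<m}$ is understood in the same way. Some member of any finite
cover of a sequence contains infinitely many of its terms. Therefore
\begin{equation}\label{alpha-seq}
 \liminf_{n<m}\|x_n-x_m\|\leq\alpha(\{x_n:n\geq1\})
 \leq\limsup_{n<m}\|x_n-x_m\|.
\end{equation}
We also use the following form of Ramsey's theorem. A map from the subsets of
$\N$ of a fixed finite cardinality into a compact metric space converges,
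along the subsets of some infinite set, as their least element tends to
infinity.

\subsection{Mild solutions}
Let $A$ be $m$-accretive in $X$. For $x\in\overline{D(A)}$ and
$w\in L^1(J;X)$, let $u(\cdot;x,w)$ be the mild solution of $u'+Au\ni w$,
$u(0)=x$. Mild solutions $u,\tilde u$ with forcings $w,\tilde w$ satisfy
\begin{equation}\label{benilan}
 \|u(t)-\tilde u(t)\|\leq\|u(s)-\tilde u(s)\|
 +\int_s^t[u-\tilde u,w-\tilde w]_+\,d\tau\qquad(s\leq t).
\end{equation}
For $z\in X$ write $S_z(h)x:=u(h;x,z)$ and $S:=S_0$. The semigroup $S$ is
\emph{equicontinuous} if the orbits starting in any bounded set are
equicontinuous at each $t>0$. For $A=0$ this is trivially so, and
$u(t;x,w)=x+\int_0^tw$.

\subsection{Comparison functions}
Let $\omega:(0,a]\times\R_+\to\R_+$ be a Carath\'eodory function which is
integrably bounded on every set $[s,a]\times[0,R]$ with $s>0$. Consider
continuous functions $d:J\to\R_+$ with $d(0)=0$ and
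\begin{equation}\label{comparison}
 d(t)-d(s)\leq\int_s^t\omega(\tau,d(\tau))\,d\tau
 \qquad\text{for }0<s\leq t\leq a.
\end{equation}
We call $\omega$ a \emph{Perron function} if $d=0$ is the only such function.
We call it a \emph{Kamke function} if $d=0$ is the only one with $d(t)=o(t)$
as $t\downarrow0$. Thus $\ell(t)r$ is a Perron function for
$\ell\in L^1_+(J)$, and $\kappa r/t$ is a Kamke function for
$0\leq\kappa\leq1$.

\section{Approximate solutions}\label{s:approx}
Let $K:J\to2^X$ have closed values and put
$K_A(t):=K(t)\cap\overline{D(A)}$. A \emph{viable mild solution} of
\eqref{evol} is a function $u$ such that $u(t)\in K_A(t)$ on $J$, the function
$w=f(\cdot,u(\cdot))$ is integrable, and $u=u(\cdot;u_0,w)$. A map on a subset
of $J\times X$ is \emph{Carath\'eodory} if it is continuous in $x$ for almost
every $t$ and, for each $x$, is the restriction of a strongly measurable
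function of $t$. We adopt the hypotheses of \cite{Bo26}.
\begin{enumerate}
\item[(H1)] If $t_n\nearrow t$, $x_n\in K_A(t_n)$, and $x_n\to x$, then
$x\in K_A(t)$.
\item[(H2)] The map $f:\Gr(K_A)\to X$ is Carath\'eodory. Either $\Gr(K_A)$ and
$f$ are measurable for the product of the Lebesgue and Borel
$\sigma$-algebras, or $f$ is the restriction of a Carath\'eodory map on a set
$J\times C$.
\item[(H3)] There are a finite-valued $c_0\in L^1_+(J)$ and a null set
$N\subset[0,a)$ such that $\|f(t,x)\|\leq c_0(t)(1+\|x\|)$ on $\Gr(K_A)$ and,
for $t<a$ and $x\in K_A(t)$,
\begin{align*}
 &\liminf_{h\downarrow0}\frac1h
 \operatorname{dist}\bigl(S_{f(t,x)}(h)x,K_A(t+h)\bigr)=0
 &&\text{if }t\notin N,\\
 &\liminf_{h\downarrow0}\frac1h
 \Bigl(\operatorname{dist}\bigl(S(h)x,K_A(t+h)\bigr)
 -\int_t^{t+h}c_0(s)\,ds\Bigr)^+=0&&\text{if }t\in N.
\end{align*}
\end{enumerate}

The next statement is \cite[Lemma~4.1, Corollary~7.3, and Lemma~8.1]{Bo26},
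with null sets removed from the sets $E_n$. It is the only result of that
paper which we use.

\begin{proposition}[Bothe's two-level approximation]\label{approx}
Let $A$ be $m$-accretive in a real Banach space $X$, assume
\emph{(H1)--(H3)}, and let $u_0\in K_A(0)$. There are a positive
$c\in L^1(J)$, forcings $w_n\in L^1(J;X)$, measurable sets $E_n\subset J$,
maps $x_n:E_n\to X$, and numbers $\eta_n\to0$ such that, with
$u_n:=u(\cdot;u_0,w_n)$:
\begin{enumerate}
\item[(a)] $\|w_n(t)\|\leq c(t)$ almost everywhere, and the Lebesgue measures
of the sets $J\setminus E_n$ are summable;
\item[(b)] for every $t\in E_n$,
\[
 x_n(t)\in K_A(t),\qquad w_n(t)=f(t,x_n(t)),\qquad
 \|x_n(t)-u_n(t)\|\leq\eta_n;
\]
\item[(c)] the limit of any uniformly convergent subsequence of $(u_n)$ is a
viable mild solution of \eqref{evol}.
\end{enumerate}
\end{proposition}

The maps $x_n$ are the current-time selectors. The lagged nodes enter through
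(c). By the Borel--Cantelli lemma, almost every $t$ lies in $E_n$ for all
large $n$.

\section{Reduction from pairs to single indices}\label{s:pairs}
The following lemma integrates an estimate that is known at each time only for
some pairs of indices. Stabilizing norms of averages by Ramsey's theorem is a
technique of Brunel and Sucheston \cite{BS}.

\begin{lemma}[A Fatou lemma for pairs]\label{pairs}
Let $X$ be superreflexive, $I$ a compact interval, and $c,\psi\in L^1(I)$ with
$c>0$. Let $w_n\in L^1(I;X)$ satisfy $\|w_n\|\leq c$ almost everywhere, and
let $(x^*_{nm})_{n<m}$ be bounded in $X^*$. Suppose that, for almost every
$t\in I$, there is no infinite set $\mathcal M\subset\N$ with
\[
 x^*_{nm}(w_n(t)-w_m(t))>\psi(t)\qquad\text{for all }n<m\text{ in }\mathcal M.
\]
Then
\[
 \liminf_{n<m}\int_Ix^*_{nm}(w_n(t)-w_m(t))\,dt\leq\int_I\psi(t)\,dt.
\]
\end{lemma}

\begin{proof}
After renorming and scaling, we may assume that $X^*$ is uniformly convex and
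$\|x^*_{nm}\|\leq1$. Let $\sigma$ be the lower limit in the assertion. Passing
to a subsequence preserves the hypotheses and cannot decrease this lower
limit. By reflexivity and a diagonal argument, we may therefore assume that
$x^*_{nm}\rightharpoonup p_n$ as $m\to\infty$, for every $n$.

For a finite set $F$ and $m>\max F$, let $x^*_{F,m}$ be the average of
$x^*_{nm}$ over $n\in F$. By Ramsey's theorem and another diagonal argument,
we may assume that for each $M$ the norms $\|x^*_{F,m}\|$ with $|F|=M$ tend to
a limit $\rho_M$ as $\min F\to\infty$. The triangle inequality gives
$\rho_{2M}\leq\rho_M$.

Fix $\varepsilon>0$. By uniform convexity there is $\delta>0$ such that $p,q$
in the unit ball of $X^*$ satisfy $\|p-q\|\leq\varepsilon$ whenever
\[
 \tfrac12\|p\|^2+\tfrac12\|q\|^2-\|\tfrac12(p+q)\|^2<\delta.
\]
Choose a power $M$ of $2$ with $\rho_M^2-\rho_{2M}^2<\delta$. After deleting
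finitely many indices and relabelling, we have
\[
 \|x^*_{F,m}-x^*_{G,m}\|\leq\varepsilon
 \qquad\text{if }|F|=|G|=M,\quad\max F<\min G,\quad\max G<m.
\]
For $m>M$ put $q_m:=x^*_{\{1,\ldots,M\},m}$. Given $z\in X$, fewer than $M$
indices $n\in(M,m)$ satisfy $(x^*_{nm}-q_m)(z)>\varepsilon\|z\|$, because
otherwise we could average over $M$ of them. Applying this also to $-z$, we
obtain
\begin{equation}\label{few}
 \#\{n:M<n<m,\ |(x^*_{nm}-q_m)(z)|>\varepsilon\|z\|\}<2M.
\end{equation}

Now let $R>0$ and let $(z_n)$ be any sequence with $\|z_n\|\leq R$. We claim
that every infinite set of indices greater than $M$ contains an infinite set
$\mathcal M$ such that
\begin{equation}\label{single}
 |x^*_{nm}(z_n-z_m)-(p_n-q_n)(z_n)|\leq3\varepsilon R
 \qquad\text{for all }n<m\text{ in }\mathcal M.
\end{equation}
Call a pair $n<m$ bad if $|(x^*_{nm}-q_m)(z_m)|>\varepsilon R$. By
\eqref{few}, no infinite set has only bad pairs. Ramsey's theorem thus gives
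an infinite subset without bad pairs. Thin it out so that the numbers
$q_n(z_n)$ differ by at most $\varepsilon R$. By weak convergence, a further
thinning gives $|(x^*_{nm}-p_n)(z_n)|\leq\varepsilon R$ for $n<m$. The three
estimates add up to \eqref{single}.

Apply the claim to $z_n=\int_Iw_n$ and $R=\|c\|_1$. It yields
\[
 \limsup_{n\to\infty}\int_I(p_n-q_n)(w_n(t))\,dt\geq\sigma-3\varepsilon\|c\|_1.
\]
Apply it next to $z_n=w_n(t)$ and $R=c(t)$. Together with the hypothesis, it
yields
\[
 \limsup_{n\to\infty}\,(p_n-q_n)(w_n(t))\leq\psi(t)+3\varepsilon c(t)
 \qquad\text{for almost every }t\in I.
\]
The functionals $p_n-q_n$ do not depend on $t$, and the integrands are
dominated by $2c$. Fatou's lemma gives
$\sigma\leq\int_I\psi+6\varepsilon\|c\|_1$. Let $\varepsilon\downarrow0$.
\end{proof}

\section{Existence without uniform continuity}\label{s:exist}

\begin{theorem}[Viability under a fixed-time noncompactness condition]
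\label{existence}
Let $A$ be $m$-accretive in a real Banach space $X$, assume
\emph{(H1)--(H3)}, and let $u_0\in K_A(0)$. Let $\omega$ be a Perron function,
or let $\omega$ be a Kamke function and $f$ be continuous at $(0,u_0)$.
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is uniformly smooth, $S$ is equicontinuous, and for almost
every $t$ condition \eqref{Li} holds for all bounded $B\subset K_A(t)$.
\item[(b)] $X$ is superreflexive, $A=0$, and for almost every $t$ condition
\eqref{GR} holds for all bounded $B\subset K_A(t)$.
\end{enumerate}
Then \eqref{evol} has a viable mild solution on $J$.
\end{theorem}

\begin{proof}
Take the approximations of Proposition~\ref{approx}. By \eqref{benilan},
\[
 \|u_n(t)-S(t-s)u_n(s)\|\leq\int_s^tc(\tau)\,d\tau\qquad(s\leq t).
\]
The choice $s=0$ shows that $(u_n)$ is bounded and equicontinuous at $0$.
Choosing $s$ slightly smaller than a given $t_*>0$ and using equicontinuity of
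$S$ gives equicontinuity at $t_*$. The functions $\|u_n(\cdot)-u_m(\cdot)\|$
therefore form a relatively compact subset of $C(J)$. By Ramsey's theorem we
may pass to a subsequence for which
\[
 d(t):=\lim_{n<m}\|u_n(t)-u_m(t)\|
\]
exists uniformly on $J$. Then $d$ is continuous and $d(0)=0$.

Call $\tau\in(0,a]$ \emph{regular} if $\tau\in E_n$ for all large $n$,
$\sup_n\|w_n(\tau)\|\leq c(\tau)<\infty$, and the assumed condition on
$f(\tau,\cdot)$ holds. Almost every $\tau$ is regular. For regular $\tau$ and
an infinite set $\mathcal M$ of sufficiently large indices, put
$B:=\{x_n(\tau):n\in\mathcal M\}$. Proposition~\ref{approx}(b) and
\eqref{alpha-seq} give
\begin{equation}\label{selector-set}
 B\subset K_A(\tau),\qquad\alpha(B)=d(\tau),\qquad
 f(\tau,x_n(\tau))=w_n(\tau)\quad(n\in\mathcal M).
\end{equation}
We show that $d$ satisfies \eqref{comparison}. Since $\omega\geq0$ and $d$ is
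continuous, it is enough to consider intervals $[s,t]$ on which $d>0$. Fix
such an interval and $\varepsilon>0$.

\smallskip
\noindent
\emph{Case (a).}
After deleting finitely many indices, $\|u_n-u_m\|$ is bounded away from zero
on $[s,t]$ for all $n<m$. Hence the functions $\mathcal F(u_n-u_m)$ are
equicontinuous there. Divide $[s,t]$ into finitely many intervals on each of
which all these functions oscillate by at most $\varepsilon$. Let $I$ be one
of the intervals, let $x^*_{nm}$ be the value of $\mathcal F(u_n-u_m)$ at its
left endpoint, and put $\psi:=\omega(\cdot,d(\cdot))+5\varepsilon c$.

Suppose that, for some regular $\tau\in I$ and some infinite $\mathcal M$, we
have $x^*_{nm}(w_n(\tau)-w_m(\tau))>\psi(\tau)$ for all $n<m$ in $\mathcal M$.
We omit the argument $\tau$ from $x_n$ and $w_n$. As $\eta_n\to0$, we have
$\|\mathcal F(x_n-x_m)-x^*_{nm}\|\leq2\varepsilon$ for large $n<m$. For such
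pairs in $\mathcal M$,
\[
 \mathcal F(x_n-x_m)(w_n-w_m)\geq\omega(\tau,d(\tau))+\varepsilon c(\tau).
\]
By \eqref{smooth} and \eqref{alpha-seq},
\[
 \alpha(\{x_n-hw_n:n\in\mathcal M\})
 \leq d(\tau)-h\bigl(\omega(\tau,d(\tau))+\varepsilon c(\tau)\bigr)+o(h).
\]
In view of \eqref{selector-set}, this contradicts \eqref{Li} for small $h$.

Thus Lemma~\ref{pairs} applies on $I$. By \eqref{benilan}, the increment of
$\|u_n-u_m\|$ over $I$ is at most
$\int_Ix^*_{nm}(w_n-w_m)+2\varepsilon\int_Ic$. The increment of $d$ over $I$
is therefore at most $\int_I(\omega(\tau,d(\tau))+7\varepsilon c(\tau))\,d\tau$.
Summing over the intervals and letting $\varepsilon\downarrow0$ gives
\eqref{comparison}.

\smallskip
\noindent
\emph{Case (b).}
Let $x^*_{nm}$ be a functional of norm one which norms $u_n(t)-u_m(t)$. Then
\[
 \|u_n(t)-u_m(t)\|-\|u_n(s)-u_m(s)\|\leq\int_s^tx^*_{nm}(w_n-w_m)\,d\tau.
\]
Put $\psi:=\omega(\cdot,d(\cdot))+\varepsilon$. If the hypothesis of
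Lemma~\ref{pairs} failed at a regular $\tau$ for some $\mathcal M$, the set in
\eqref{selector-set} would satisfy $\alpha(f(\tau,B))\geq\psi(\tau)$, contrary
to \eqref{GR}. The lemma, applied on $[s,t]$, again gives \eqref{comparison}.

\smallskip
\noindent
\emph{Conclusion.}
If $\omega$ is a Perron function, then $d=0$. Otherwise $f$ is continuous at
$(0,u_0)$. Given $\varepsilon>0$, equicontinuity at $0$ and
Proposition~\ref{approx}(b) provide $t_\varepsilon>0$ with
$\|w_n-f(0,u_0)\|\leq\varepsilon$ on $E_n\cap[0,t_\varepsilon]$ for large $n$.
Since $\int_{J\setminus E_n}c\to0$, estimate \eqref{benilan} gives
$d(t)\leq2\varepsilon t$ on $[0,t_\varepsilon]$. Hence $d(t)=o(t)$, and again
$d=0$. So $(u_n)$ is Cauchy in $C(J;X)$, and Proposition~\ref{approx}(c)
completes the proof.
\end{proof}

\begin{corollary}[Continuous right-hand sides]\label{continuous}
Let $D\subset X$ be closed, and let $f:J\times D\to X$ be bounded and
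continuous with
\[
 \liminf_{h\downarrow0}h^{-1}\operatorname{dist}(x+hf(t,x),D)=0
 \qquad\text{on }J\times D.
\]
Let $\omega$ be a Kamke function. Assume either that $X$ is uniformly smooth
and \eqref{Ma} or \eqref{Li} holds, or that $X$ is superreflexive and
\eqref{GR} holds. Then \eqref{ivp} has a $C^1$ solution $u:J\to D$ for each
$u_0\in D$. If $D$ is a ball centred at $u_0$, a local solution exists without
the subtangential condition.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{existence} with $A=0$, $K(t)=D$, and $N=\emptyset$. For the
last assertion, shorten $J$ and let $K(t)$ be the closed ball about $u_0$ of
radius $t\sup\|f\|$.
\end{proof}

\section{Construction of equations without solutions}\label{s:descent}
We act on different coordinates during time intervals that accumulate at zero,
as is customary in counterexamples to Peano's theorem; compare \cite{God}. On
each interval the solution is made to follow one curve from a noncompact
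family. The parameter of that curve exceeds the parameter used on the
preceding interval by at least one.

\begin{definition}[Admissible family of curves]\label{admissible}
Let $Y$ be a Banach space and $0<\vartheta<1$. A continuous map
$\gamma:\R\times[1,\infty)\to Y$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $\gamma(\vartheta,\lambda)=0$, and the derivative
$\dot\gamma(s,\lambda)$ with respect to $s$ is jointly continuous, bounded,
and zero for $s\notin(\vartheta,1)$;
\item[(ii)] $\liminf_{\lambda\to\infty}\|\eta-\gamma(1,\lambda)\|>0$ for every
$\eta\in Y$.
\end{enumerate}
\end{definition}

For admissible $\gamma$ and $\eta\in Y$ put
\[
 \Lambda(\eta):=\max\Bigl\{1,\ \sup_{\lambda\geq1}\,
 (\lambda+1)\bigl(1-\lambda\|\eta-\gamma(1,\lambda)\|\bigr)\Bigr\}.
\]
By (ii), the terms with large $\lambda$ are negative throughout a
neighbourhood of any given $\eta$. Hence $\Lambda$ is finite and locally
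Lipschitz. Directly from the definition,
\begin{gather}
 \Lambda(\gamma(1,\lambda))\geq\lambda+1,\label{raise}\\
 \Lambda(\eta_n)\to\infty\quad\Rightarrow\quad
 \|\eta_n-\gamma(1,\mu_n)\|\to0\text{ for some }\mu_n\to\infty.\label{near}
\end{gather}
Let $r:[1,\infty)\to(0,\infty)$ be continuous. For
$(s,y,\eta)\in\R\times Y\times Y$ define
\begin{equation}\label{model}
 \lambda:=\Lambda(\eta),\qquad
 \theta:=\Bigl(1-\frac{\|y-\gamma(s,\lambda)\|}{r(\lambda)}\Bigr)^+,\qquad
 \Phi(s,y,\eta):=\theta\,\dot\gamma(s,\lambda).
\end{equation}
Thus $\Phi$ is bounded and continuous, and it vanishes unless $y$ lies in the
tube of radius $r(\lambda)$ about $\gamma(\cdot,\lambda)$.

Let $\mathcal X$ be $\ell^2(Y)$ or $c_0(Y)$. Fix $p>1$ and put
$t_j:=\vartheta^j$ and $I_j:=[t_{j+1},t_j]$ for $j\geq1$. Define
$f=(f_j)_{j\geq1}:\R\times\mathcal X\to\mathcal X$ by
\begin{equation}\label{field}
 f_j(t,x):=t_j^{p-1}\,
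 \Phi\bigl(t/t_j,\ x_j/t_j^p,\ x_{j+1}/t_{j+1}^p\bigr).
\end{equation}

\begin{lemma}[Nonexistence by infinite descent]\label{descent}
The map $f$ is bounded and continuous, and the problem $u'=f(t,u)$, $u(0)=0$
has no solution on any interval $[0,T]$ with $T>0$.
\end{lemma}

\begin{proof}
The component $f_j$ is continuous, vanishes unless $t$ is interior to $I_j$,
and is bounded by $t_j^{p-1}\sup\|\dot\gamma\|$. This bound tends to zero,
which proves the first assertion.

Let $u$ be a solution on $[0,T]$, and consider indices $j$ with $t_j\leq T$.
The component $u_j$ vanishes on $[0,t_{j+1}]$, and $u_{j+1}$ is constant on
$I_j$. Put $\eta_j:=u_{j+1}(t_{j+1})/t_{j+1}^p$ and
$\lambda_j:=\Lambda(\eta_j)$. The function $y(s):=u_j(t_js)/t_j^p$ solves
\[
 y'=\Phi(s,y,\eta_j)\quad\text{on }[\vartheta,1],\qquad y(\vartheta)=0.
\]
The right-hand side is Lipschitz in $y$, and $\gamma(\cdot,\lambda_j)$ solves
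the same problem. Hence $u_j(t_j)=t_j^p\gamma(1,\lambda_j)$. Using this with
$j+1$ in place of $j$, we obtain $\lambda_j\geq\lambda_{j+1}+1$ from
\eqref{raise}. This cannot hold for all large $j$, because $\lambda_j\geq1$.
\end{proof}

\section{Counterexamples}\label{s:examples}
In each example, $\varphi\geq0$ is a continuous function on $\R$ which
vanishes outside $(\vartheta,1)$ and has integral $1$, and
$P(s):=\int_0^s\varphi$. Once $j$ and $t\in I_j$ are fixed, we associate with
$x\in\mathcal X$ the arguments $(s,y,\eta)$ of $\Phi$ in \eqref{field} and the
numbers $\lambda,\theta$ of \eqref{model}. Quantities belonging to a second
point carry a tilde.

\subsection{The condition of Goebel and Rzymowski}

\begin{theorem}[Optimality of the factor two]\label{ex-GR}
For every $\kappa>1/2$ there is a bounded continuous $f:\R\times c_0\to c_0$
such that
\[
 \alpha(f(t,B))\leq\frac\kappa t\,\alpha(B)
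 \qquad\text{for all }t>0\text{ and all bounded }B\subset c_0,
\]
and $u'=f(t,u)$, $u(0)=0$ has no solution on any interval $[0,T]$.
\end{theorem}

\begin{proof}
Choose $0<\delta<1/2$ with $q:=\kappa(2-4\delta)>1$, and fix $p\in(1,q)$. Take
$\vartheta$ so small that $1+p\log(1/\vartheta)<q\log(1/\vartheta)$. Then
there is a continuous $\chi:\R\to[0,1]$, vanishing outside $(\vartheta,1)$,
with
\[
 q\int_\vartheta^1\frac{\chi(s)}s\,ds=1+p\log\frac1\vartheta
 =\int_0^1\frac{d\sigma}{\max\{\sigma,\vartheta^p\}}.
\]
Let $P$ solve $P'=q\chi(s)\max\{P,\vartheta^p\}/s$ with $P(\vartheta)=0$.
Separation of variables gives $P(1)=1$. The function $\varphi:=P'$ satisfies
\begin{equation}\label{growth}
 s\varphi(s)\leq q\max\{P(s),\vartheta^p\}.
\end{equation}

Let $\psi:\R\to[0,1]$ be continuous and $2\pi$-periodic, equal to $1$ on
$[-\delta,\delta]$, and of mean value at most $\delta$. Write
$H(\sigma):=\min\{1,\sigma^+\}$. Define $v(s,\lambda)\in Y:=c_0$ by
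\[
 v(s,\lambda)_i:=H(2-2|i-\lambda|)-H(\lambda-i-1)
 \Bigl(1-\sum_{n\geq1}H(2-|n-\lambda|)\,\psi((n-i)s)\Bigr)^+.
\]
The sum has at most four nonzero terms. The entries of $v$ lie in $[-1,1]$,
vanish for $i\geq\lambda+1$, and are positive only if $|i-\lambda|<1$. The map
$v$ is continuous, and it is Lipschitz in $\lambda$ uniformly in $s$. Put
\[
 \gamma(s,\lambda):=\int_0^s\varphi(\sigma)v(\sigma,\lambda)\,d\sigma,
 \qquad r(\lambda):=1/\lambda.
\]

\smallskip
\noindent
\emph{The velocities.} For each fixed $s$ we claim that
\begin{equation}\label{velocities}
 \alpha(\{\theta v(s,\lambda):0\leq\theta\leq1,\ \lambda\geq1\})\leq1.
\end{equation}
By invariance under convex hulls, it suffices to consider $\theta=1$. Divide
$[1,\infty)$ into finitely many classes according to the approximate values of
$\lambda$ modulo $4$ and of $\lfloor\lambda\rfloor s$ modulo $2\pi$. Do this
so finely that any $\tilde\lambda<\lambda$ in one class satisfy
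$\psi((\lfloor\lambda\rfloor-\lfloor\tilde\lambda\rfloor)s)=1$, and either
$\|v(s,\lambda)-v(s,\tilde\lambda)\|\leq1$ or $\lambda-\tilde\lambda\geq3$.

Consider the second alternative. If $v(s,\lambda)_i>0$, then
$v(s,\tilde\lambda)_i=0$. If $v(s,\tilde\lambda)_i>0$, then
$i=\lfloor\tilde\lambda\rfloor+e$ with $e\in\{0,1\}$. In the sum defining
$v(s,\lambda)_i$, the term $n=\lfloor\lambda\rfloor+e$ then equals $1$, so
$v(s,\lambda)_i=0$. Thus corresponding entries never have opposite signs, and
the distance is again at most $1$. This proves \eqref{velocities}.

\smallskip
\noindent
\emph{The positions.} Let $\lambda-\tilde\lambda\geq3$, and let $i$ be an
integer nearest to $\tilde\lambda$. Then $v(\sigma,\tilde\lambda)_i=1$ and
$v(\sigma,\lambda)_i\leq-1+\sum_{|n-\lambda|<2}\psi((n-i)\sigma)$. Hence
\[
 \|\gamma(s,\lambda)-\gamma(s,\tilde\lambda)\|\geq2P(s)
 -\sum_{|n-\lambda|<2}\int_0^s\varphi(\sigma)\psi((n-i)\sigma)\,d\sigma.
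\]
As $\lambda-\tilde\lambda\to\infty$, each integral tends to $P(s)$ times the
mean value of $\psi$. Applying \eqref{alpha-seq} to a sparse subsequence, we
find
\begin{equation}\label{positions}
 \alpha(\{y_n:n\geq1\})\geq(2-4\delta)P(s)
 \quad\text{if }\lambda_n\to\infty\text{ and }
 \|y_n-\gamma(s,\lambda_n)\|\to0.
\end{equation}
The case $s=1$ shows that $\gamma$ is admissible.

\smallskip
\noindent
\emph{The estimate for $f$.} Define $f$ by \eqref{field} on
$\mathcal X=c_0(c_0)$, which is isometric to $c_0$. By Lemma~\ref{descent}
there is no solution. Let $t\in I_j$ and let $B$ be bounded; for all other $t$
we have $f(t,\cdot)=0$. If $\lambda$ is bounded on the part of $B$ where
$\theta>0$, then $f(t,B)$ is relatively compact. Otherwise $B$ contains a
sequence with $\theta>0$ and $\lambda\to\infty$. Apply \eqref{positions} to
its $j$th components, and \eqref{near} and \eqref{positions} to its $(j+1)$st
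components. This gives
\[
 \alpha(B)\geq(2-4\delta)\,t_j^p\max\{P(s),\vartheta^p\}.
\]
Since $t=t_js$, estimates \eqref{velocities} and \eqref{growth} yield
\[
 \alpha(f(t,B))\leq t_j^{p-1}\varphi(s)
 \leq\frac qt\,t_j^p\max\{P(s),\vartheta^p\}\leq\frac\kappa t\,\alpha(B).
 \qedhere
\]
\end{proof}

\begin{remark}[The threshold]
For $\kappa\leq1/2$, twice the function $\kappa r/t$ is still a Kamke
function. The theorem of \cite{MvH} then gives local existence for bounded
continuous $f$ in every Banach space. So $1/2$ is the exact threshold in
general. By contrast, every $\kappa\leq1$ is allowed if $f$ is uniformly
continuous \cite{GR} or if $X$ is superreflexive
(Corollary~\ref{continuous}).
\end{remark}

\subsection{The condition of Li}

\begin{theorem}[Characterization of uniform smoothness]\label{ex-Li}
Let $E$ be a real Banach space and $X=\ell^2(E)$. The following are
equivalent.
\begin{enumerate}
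\item[(i)] $E$ is uniformly smooth.
\item[(ii)] For every bounded continuous $f:[0,1]\times X\to X$ satisfying
\eqref{Li} with $\omega=0$, the problem $u'=f(t,u)$, $u(0)=0$ has a local
solution.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $X$ is uniformly smooth and Corollary~\ref{continuous}
gives (ii).

Suppose that (i) fails. Then there are $\delta>0$ and functionals
$p_n^\pm\in E^*$ of norm one with $\|p_n^++p_n^-\|\to2$ and
$\|p_n^+-p_n^-\|>\delta$. Choose unit vectors $a_n,b_n$ with
$p_n^\pm(a_n)\to1$ and $(p_n^+-p_n^-)(b_n)\geq\delta$. After deleting finitely
many indices, the determinants $p_n^+(a_n)p_n^-(b_n)-p_n^+(b_n)p_n^-(a_n)$ are
bounded away from zero. Hence there is a bounded sequence
$v_n^+\in\operatorname{span}\{a_n,b_n\}$ with $p_n^+(v_n^+)=p_n^+(a_n)$ and
$p_n^-(v_n^+)=0$. Put $v_n^-:=a_n-v_n^+$, so that $p_n^+(v_n^-)=0$.

Take $\vartheta=1/2$, $p=2$, and $r(\lambda)=1/\lambda$. Define zigzag curves
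in $E$ by
\[
 z_n(s):=\pi\int_0^s\varphi(\sigma)
 \bigl((\sin n\sigma)^+v_n^++(\sin n\sigma)^-v_n^-\bigr)\,d\sigma.
\]
The positive and negative parts of the sine have mean value $1/\pi$. Therefore
$\|z_n(s)-P(s)a_n\|\to0$ uniformly in $s$. At each $s$, one of the functionals
$p_n^\pm$ annihilates $z_n'(s)$. Applying that functional gives
$\|z_n(s)-\tau z_n'(s)\|\geq\|z_n(s)\|-o(1)$ as $n\to\infty$, uniformly in
$s,\tau\in\R$.

In $Y:=\ell^2(E)$ put
$\gamma(s,\lambda):=\bigl((1-|n-\lambda|)^+z_n(s)\bigr)_{n\geq1}$. As
$\lambda\to\infty$, the vector $\gamma(1,\lambda)$ tends to zero
coordinatewise while its norm stays away from zero. So $\gamma$ is admissible.
Moreover, $\dot\gamma$ is Lipschitz in $\lambda$, and
\begin{equation}\label{zigzag}
 \|\gamma(s,\lambda)-\tau\dot\gamma(s,\lambda)\|\geq\|\gamma(s,\lambda)\|-o(1)
 \qquad(\lambda\to\infty)
\end{equation}
uniformly in $s$ and $\tau$. Define $f$ by \eqref{field} on $\ell^2(Y)$, which
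is isometric to $X$. By Lemma~\ref{descent}, it remains to verify \eqref{Li}.

Fix $t\in I_j$, $h>0$, $\varepsilon>0$, and a bounded set $B$, and put
$\tau:=h/t_j$. We construct a finite partition of $B$ such that any two points
in one class satisfy
\begin{equation}\label{class}
 \|y-\tilde y-\tau(\Phi-\tilde\Phi)\|\geq\|y-\tilde y\|-\varepsilon.
\end{equation}
Suppose first that $\theta,\tilde\theta>0$, $\lambda,\tilde\lambda>R$, and
$|\lambda-\tilde\lambda|\geq2$. The two curves then have disjoint supports,
and $y,\tilde y$ are within $1/R$ of them. The left-hand side of \eqref{class}
is at least
\[
 \bigl(\|\gamma(s,\lambda)-\tau\theta\dot\gamma(s,\lambda)\|^2
 +\|\gamma(s,\tilde\lambda)-\tau\tilde\theta\dot\gamma(s,\tilde\lambda)\|^2
 \bigr)^{1/2}-2/R,
\]
whereas
$\|y-\tilde y\|\leq(\|\gamma(s,\lambda)\|^2+\|\gamma(s,\tilde\lambda)\|^2)^{1/2}+2/R$.
By \eqref{zigzag}, we can fix $R$ so large that \eqref{class} holds for all
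such pairs.

On the part of $B$ where $\theta=0$ or $\lambda\leq R$, the values of $\Phi$
form a relatively compact set. Divide this part into finitely many classes on
which $\tau\|\Phi-\tilde\Phi\|\leq\varepsilon$. Divide the remainder according
to the approximate values of $\theta$ and of $\lambda$ modulo $4$. If this is
done finely enough, two points in one class have either
$|\lambda-\tilde\lambda|\geq2$ or $\tau\|\Phi-\tilde\Phi\|\leq\varepsilon$.
This gives the required partition.

The map $I-hf(t,\cdot)$ changes only the $j$th component. By \eqref{class}, it
decreases distances within each class by at most $\varepsilon$. Hence
$\alpha(B)\leq\alpha((I-hf(t,\cdot))B)+\varepsilon$. Since $\varepsilon$ is
arbitrary, \eqref{Li} holds with $\omega=0$, and (ii) fails.
\end{proof}

\subsection{The condition of Martin}
Dissipativity is an exact inequality for every pair of points, so the error in
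\eqref{class} is no longer allowed. We let the curves rotate rapidly, and we
choose a norm in which the phase of the slower of two curves determines the
supporting functionals at their difference.

Fix $0<\varepsilon<1$. Let $Y=\ell^2(\R)\times\ell^2(\C)\times\ell^2(\C)$,
regarded as a real Hilbert space with norm $|\cdot|$. For $\lambda\geq1$, let
$e_\lambda\in\ell^2(\R)$ have entries $\cos(\pi(n-\lambda)/2)$ for
$|n-\lambda|<1$ and zero otherwise. Then $\lambda\mapsto e_\lambda$ is a
Lipschitz curve of unit vectors with nonnegative entries, and
$\langle e_\lambda,e_\mu\rangle=0$ if $|\lambda-\mu|\geq2$. For a real or
complex sequence $z$, write $z[\mu]:=\sum_nz_n(e_\mu)_n$. For $y=(b,z,q)\in Y$
put
\begin{gather*}
 \Sigma_{\mu\nu}(y):=|b[\mu]|+|b[\nu]|+|z[\mu]+q[\nu]|,\\
 \Sigma(y):=\sup\{\Sigma_{\mu\nu}(y):\nu\geq1,\ \mu\geq\nu+4\},\qquad
 \|y\|:=|y|+\varepsilon\Sigma(y).
\end{gather*}
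Since $\Sigma(y)\leq3|y|$, this is an equivalent norm. All brackets in $Y$
refer to it.

Take $\vartheta=1/2$, $p=2$, and $\varphi\in C^1(\R)$. Put
$L:=2+2/\varepsilon$ and
\begin{gather*}
 \rho(\lambda):=\exp(-2^\lambda),\qquad r(\lambda):=\rho(\lambda)^4,\qquad
 \zeta(s,\lambda):=e^{\mathrm is/\rho(\lambda)},\\
 Z(s,\lambda):=L\int_0^s\varphi(\sigma)\zeta(\sigma,\lambda)\,d\sigma,\qquad
 Q(s,\lambda):=\rho(\lambda)^2\varphi(s)\zeta(s,\lambda),\\
 \gamma(s,\lambda):=\bigl(P(s)e_\lambda,\ Z(s,\lambda)e_\lambda,\
 Q(s,\lambda)e_\lambda\bigr).
\end{gather*}
Below, $C$ and the constants in $O(\cdot)$ depend only on $\varepsilon$ and
$\varphi$. Integration by parts and the identity
$\varphi^2=2\int\varphi\varphi'$ give
\begin{equation}\label{sizes}
 |Z|+|Q|+|\partial_sQ|\leq C\rho,\qquad\varphi^2\leq CP.
\end{equation}
The first component of $\gamma(1,\lambda)$ is $e_\lambda$, so $\gamma$ is
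admissible. In the notation of \eqref{model},
\[
 \Phi=(\xi_1e_\lambda,\xi_2e_\lambda,\xi_3e_\lambda),\qquad
 \xi:=\theta\,(\varphi,L\varphi\zeta,\partial_sQ)\in\R\times\C^2.
\]
Define a bounded continuous map $W$ with values in $\R^8$ by
\[
 W(s,y,\eta):=\bigl(\xi,\ e^{\mathrm i\lambda},\ \sqrt{\rho(\lambda)}\bigr).
\]

\begin{lemma}[Dissipativity up to a map of finite rank]\label{finite-rank}
There is a constant $C$ such that, for any two arguments $(s,y,\eta)$ and
$(\tilde s,\tilde y,\tilde\eta)$,
\[
 [y-\tilde y,\Phi-\tilde\Phi]_+\leq C|W-\tilde W|.
\]
\end{lemma}

\begin{proof}
Write $\Delta:=y-\tilde y$ and $V:=\Phi-\tilde\Phi$. By symmetry assume
$\tilde\lambda\leq\lambda$. If $\lambda-\tilde\lambda\leq4$, then
$\|V\|\leq C(|\xi-\tilde\xi|+\lambda-\tilde\lambda)\leq C|W-\tilde W|$,
because $4<2\pi$.

Let $\lambda-\tilde\lambda>4$. Then $\rho\leq\tilde\rho^{16}$ and
$|W-\tilde W|\geq\frac12\sqrt{\tilde\rho}$. Put $m:=\xi_1=\theta\varphi(s)$,
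and let $R\geq1$ be a constant to be fixed below. If $m\leq R|W-\tilde W|$,
then $|\xi|\leq C(m+\tilde\rho)$ gives
$\|V\|\leq C(|\xi|+|\tilde\xi|)\leq CR|W-\tilde W|$. It therefore suffices to
show that, for large $R$,
\[
 |W-\tilde W|<m/R\quad\Rightarrow\quad[\Delta,V]_+\leq0.
\]
Assume the inequality on the left. In the rest of the proof, $o(\cdot)$ refers
to $R\to\infty$ and is uniform in all other variables.

We have $\sqrt{\tilde\rho}=o(m)$ and $|\xi-\tilde\xi|=o(m)$. Hence
$\tilde m=m(1+o(1))$ and $\zeta=\tilde\zeta+o(1)$. Since
$m\leq\varphi(s)\leq C$ and $\tilde m\leq\tilde\varphi:=\varphi(\tilde s)$,
estimate \eqref{sizes} shows that
\begin{equation}\label{negligible}
 \tilde\rho=o\bigl(\min\{m,\tilde\varphi,P,\tilde P\}\bigr).
\end{equation}
Also $\theta,\tilde\theta>0$, so both $y$ and $\tilde y$ lie within
$\tilde\rho^4$ of their curves. Consequently,
\begin{align}
 \Delta&=\bigl(Pe_\lambda-\tilde Pe_{\tilde\lambda},\
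 -\tilde Ze_{\tilde\lambda},\
 -\tilde\rho^2\tilde\varphi\tilde\zeta e_{\tilde\lambda}\bigr)
 +O(\tilde\rho^4),\label{Delta}\\
 V&=m\bigl(e_\lambda-e_{\tilde\lambda},\
 L\tilde\zeta(e_\lambda-e_{\tilde\lambda}),\ 0\bigr)+o(m).\label{V}
\end{align}
By \eqref{sizes} and \eqref{negligible}, the last two components of
$\Delta/|\Delta|$ are $o(1)$. The derivative of the Hilbert norm at $\Delta$
in the direction $V$ is therefore at most $m(\sqrt2+o(1))$.

We turn to $\Sigma$. For small $\tau>0$, the supremum defining
$\Sigma(\Delta+\tau V)$ may be restricted to pairs with
$\Sigma_{\mu\nu}(\Delta)\geq\Sigma(\Delta)-\tilde\rho$. Comparing such a pair
with $(\lambda,\tilde\lambda)$ and using \eqref{Delta}, we obtain
\[
 P+\tilde P-O(\tilde\rho)\leq
 P\bigl(\langle e_\mu,e_\lambda\rangle+\langle e_\nu,e_\lambda\rangle\bigr)
 +\tilde P\bigl(\langle e_\mu,e_{\tilde\lambda}\rangle
 +\langle e_\nu,e_{\tilde\lambda}\rangle\bigr).
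\]
As $\mu-\nu\geq4$, each parenthesis has at most one nonzero term and is at
most $1$. By \eqref{negligible}, both equal $1-o(1)$. Since
$\lambda-\tilde\lambda>4$ and $\mu>\nu$, it follows that
\[
 \langle e_\mu,e_\lambda\rangle=1-o(1),\qquad
 \langle e_\nu,e_{\tilde\lambda}\rangle=1-o(1),\qquad
 \langle e_\mu,e_{\tilde\lambda}\rangle=\langle e_\nu,e_\lambda\rangle=0.
\]
By \eqref{Delta} and \eqref{V}, the expression $z[\mu]+q[\nu]$ takes the value
$-\tilde\rho^2\tilde\varphi(\tilde\zeta+o(1))$ at $\Delta$ and the value
$m(L\tilde\zeta+o(1))$ at $V$. These complex numbers point in almost opposite
directions. Moreover, $|b[\mu]|+|b[\nu]|$ is at most $m(2+o(1))$ at $V$. Hence
\[
 \Sigma_{\mu\nu}(\Delta+\tau V)\leq\Sigma(\Delta)+\tau m(2-L+o(1))
 +\frac{C\tau^2}{\tilde\rho^2\tilde\varphi}
\]
for all the pairs under consideration. Take the supremum and let
$\tau\downarrow0$. Adding the two contributions gives
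\[
 [\Delta,V]_+\leq m\bigl(\sqrt2+\varepsilon(2-L)+o(1)\bigr)
 =m\bigl(\sqrt2-2+o(1)\bigr),
\]
which is negative for large $R$.
\end{proof}

\begin{theorem}[Dissipative plus finite rank on a subspace]\label{ex-Ma}
For every $\varepsilon\in(0,1)$ there are a separable Hilbert space
$(X,|\cdot|)$, a uniformly convex norm with
$|x|\leq\|x\|\leq(1+4\varepsilon)|x|$, a closed subspace $D$ of finite
codimension, and bounded continuous maps $g,k:D\to X$ such that:
\begin{enumerate}
\item[(a)] $g$ is dissipative for $\|\cdot\|$, and the range of $k$ is
finite-dimensional;
\item[(b)] $g+k$ maps $D$ into $D$, and is thus subtangential to $D$;
\item[(c)] $u'=g(u)+k(u)$, $u(0)=0$ has no solution on any interval $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $f$ by \eqref{field} on $\ell^2(Y)$. Let $\mathcal Y$ be the
$\ell^2$-sum of $\R$ and $\ell^2(Y)$. For $v=(t,x)\in\mathcal Y$ put
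$F(v):=(1,f(t,x))$. By Lemma~\ref{descent}, the problem $v'=F(v)$, $v(0)=0$
has no solution on any $[0,T]$.

Let $W_j(v)$ be $t_j$ times the value of $W$ at the arguments appearing in
\eqref{field}. Lemma~\ref{finite-rank} gives
\begin{equation}\label{block}
 [x_j-\tilde x_j,f_j(v)-f_j(\tilde v)]_+\leq C|W_j(v)-W_j(\tilde v)|.
\end{equation}
Choose a continuous $\chi:\R\to[0,1]$ which equals $1$ on $[1/4,2]$ and
vanishes outside $(1/8,4)$. Define $w=(w_0,\ldots,w_5):\mathcal Y\to\R^{41}$
by
\[
 w_0(v):=\min\{t^+,2\},\qquad
 w_l(v):=\sum_{j\equiv l\ (\mathrm{mod}\ 5)}\chi(t/t_j)W_j(v)
 \quad(l=1,\ldots,5).
\]
Each sum has at most one nonzero term, and $|W_j|\leq Ct_j$. Hence $w$ is
bounded and continuous.

Let $v\neq\tilde v$. At most two indices $j$ have $f_j(v)\neq f_j(\tilde v)$.
For such an index we may assume, by symmetry, that $t\in I_j$. If
$\tilde t/t_j\in[1/4,2]$, then
$|W_j(v)-W_j(\tilde v)|\leq|w(v)-w(\tilde v)|$. Otherwise
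$|w_0(v)-w_0(\tilde v)|\geq t_j/4$. In both cases the right-hand side of
\eqref{block} is at most $C|w(v)-w(\tilde v)|$. Differentiating the
$\ell^2$-sum, we obtain a constant $C_1$ with
\begin{equation}\label{global}
 [v-\tilde v,F(v)-F(\tilde v)]_+\leq C_1|w(v)-w(\tilde v)|.
\end{equation}

Let $X:=\R^{41}\times\mathcal Y$, with its natural Hilbert norm $|\cdot|$ and
with
\[
 \|(b,v)\|:=\bigl(|b|^2+\|v\|^2\bigr)^{1/2}+\varepsilon|b|.
\]
The asserted bounds follow from $\Sigma\leq3|\cdot|$. Adding a continuous
seminorm to a uniformly convex norm preserves uniform convexity, since near
equality in the triangle inequality for the sum forces near equality for each
term. Together with \cite{Day}, this shows that $\|\cdot\|$ is uniformly
convex. Put $D:=\{0\}\times\mathcal Y$ and
\[
 g(0,v):=\bigl(-C_1\varepsilon^{-1}w(v),F(v)\bigr),\qquad
 k(0,v):=\bigl(C_1\varepsilon^{-1}w(v),0\bigr).
\]
For $v\neq\tilde v$, the definition of the norm and \eqref{global} give
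\[
 [(0,v-\tilde v),g(0,v)-g(0,\tilde v)]_-
 =[v-\tilde v,F(v)-F(\tilde v)]_--C_1|w(v)-w(\tilde v)|\leq0.
\]
This proves (a). Finally, $(g+k)(0,v)=(0,F(v))$, which gives (b) and (c).
\end{proof}

\begin{remark}[Scope of the results]
For the Hilbert norm itself, Corollary~\ref{continuous} shows that (a) and (b)
imply existence. The validity of Martin's theorem for continuous maps thus
depends on the norm and not only on the topology. Theorem~\ref{ex-Li}
identifies the exact condition for Li's theorem among the spaces $\ell^2(E)$.
We do not claim that uniform smoothness is necessary for an arbitrary
individual space; in finite dimensions Peano's theorem holds for every norm.
\end{remark}

\end{document}
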